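# The Lipschitz and coarse isomorphism problems for operator spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that separable operator spaces which are almost completely Lipschitz equivalent are almost completely real-linearly isomorphic, and likewise for embeddings. Thus the separable Lipschitz isomorphism problem, which has a negative answer for Banach spaces, has a positive answer for operator spaces. Almost completely coarsely equivalent operator spaces always have almost completely real-linearly isomorphic duals. The spaces themselves are isomorphic in this sense if one of them is reflexive, a von Neumann algebra, a noncommutative $L_p$-space, or the compact operators. Two examples mark the limits of this rigidity. The first is a globally coarsely and uniformly equivalent separable pair with no almost complete linear embedding. The second is such a pair for the coarse geometry of bounded subsets, with both spaces isometric to $\ell_2$.

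## 1. Introduction

Operator spaces are complex, but **linear means real-linear** unless stated otherwise. Metric hypotheses cannot give more, since a complex Banach space need not be isomorphic to its conjugate [Bo].

For $f:X\to Y$, let $f_n:M_n(X)\to M_n(Y)$ be the entrywise amplification. Write $\operatorname{Dist}(g)=\operatorname{Lip}(g)\operatorname{Lip}(g^{-1})$.

A map whose amplifications are equi-coarse is affine [BC1]. The nonlinear theory therefore studies sequences of maps $f^n:X\to Y$ for which there are nondecreasing $\rho,\omega:[0,\infty)\to[0,\infty)$ with

$$\rho(\|u-v\|)\le \|f^n_n(u)-f^n_n(v)\|\le\omega(\|u-v\|)\qquad(n\ge1,\ u,v\in M_n(X)).\tag{1}$$

Following [BC1, BCS], such a sequence is an *almost complete*

- *coarse embedding* if $\rho(t)\to\infty$ as $t\to\infty$;
- *uniform embedding* if $\omega(0+)=0$ and $\rho(t)>0$ for all $t>0$;
- *Lipschitz embedding* if, after rescaling the maps, one can take $\rho(t)=t$ and $\omega(t)=Dt$;
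- *linear embedding* if it is a Lipschitz embedding by linear maps.

We speak of an *equivalence*, or a linear *isomorphism*, if the maps are onto. In the coarse case we require only that $\sup_{y}\operatorname{dist}(y,f^n(X))<\infty$ for each $n$.

The *bounded subsets* of $X$ and $Y$ are almost completely coarsely equivalent [B] if there are bijections $f^n$ such that both they and their inverses satisfy the coarse condition for $\|u\|,\|v\|\le n$.

The basic question is how much linear structure these notions remember.

### Previous results

- Braga and Chávez-Domínguez [BC1] showed that an almost complete coarse embedding into $Y$ yields a complete linear embedding into an *ultrapower* of $Y$. They deduced rigidity for $OH$.
- Braga, Chávez-Domínguez and Sinclair [BCS] linearized almost complete Lipschitz embeddings of separable spaces in two cases: isometric embeddings, and dual targets. They also gave a nonseparable counterexample.
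- Braga [B] pointed out the lack of separable examples and of nonlinear equivalences, and introduced the bounded-subset notion to obtain them. The strongest such example is due to Braga and Oikhberg [BO, Theorem 1.4]. It is a separable pair with equivalent bounded subsets, where $X$ embeds into $Y$ as a Banach space but not almost completely.
- For a single map that is bi-Lipschitz uniformly on all matrix unit balls, [BC2] proved that a numerical invariant of homogeneous Hilbertian spaces is preserved. See [CD] for the associated free spaces.

For Banach spaces, rigidity fails. A reflexive space can be uniformly homeomorphic to a nonreflexive one [R]. Separable Lipschitz equivalent spaces need not be isomorphic [O], even at Lipschitz distance one [T].

### New results

**Theorem A.** *Let $X$ be a separable operator space and $Y$ any operator space. If $X$ almost completely Lipschitz embeds into $Y$, then it almost completely linearly embeds into $Y$. If $X$ and $Y$ are almost completely Lipschitz equivalent, then they are almost completely linearly isomorphic.*

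*More precisely, let $n$ be a power of $2$ and let $f:X\to Y$ satisfy $L=\operatorname{Lip}(f_n)<\infty$. There is a linear $T:X\to Y$ with*

$$\|T_n\|\le L,\qquad \operatorname{Lip}(f-T)\le \frac{2L}{\sqrt n}.\tag{2}$$

*If $\operatorname{Dist}(f_n)\le D$ and $\delta=2kD/\sqrt n<1$, then $\operatorname{Dist}(T_k)\le D/(1-\delta)$, and $T$ is onto whenever $f$ is.*

Separability cannot be dropped for embeddings, by [BCS, Theorem 1.4].

Estimate (2) is optimal up to the factor $2$. For $f(z)=|z|$ on $\mathbb C$, comparison with the Hilbert–Schmidt norm gives $\operatorname{Lip}(f_n)\le\sqrt n$, while $\operatorname{Lip}(f-T)\ge1$ for every linear $T$.

**Theorem B.** *Let $(f^n)$ be an almost complete coarse or uniform embedding of $X$ into $Y$. No separability is assumed.*

1. *$X$ almost completely linearly embeds into $Y^{**}$. It does so into $Y$ if $Y$ is complemented in $Y^{**}$ as a Banach space.*
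2. *If $(f^n)$ is an equivalence, then $X^*$ and $Y^*$ are almost completely linearly isomorphic.*
3. *If $(f^n)$ is an equivalence, and $Y$ is complemented in $Y^{**}$ or equals $c_0$ or $K(\ell_2)$, then $X$ and $Y$ are almost completely linearly isomorphic.*

Dual spaces and preduals of von Neumann algebras are complemented in their biduals. So (3) covers all reflexive operator spaces, all von Neumann algebras and all noncommutative $L_p$-spaces, $1\le p\le\infty$.

The next theorem reduces the small-scale embeddability of [BC2] to linear embeddability, for all operator spaces.

**Theorem C.** *Suppose $f:B_X\to Y$ satisfies*

$$a\|u-v\|\le\|f_n(u)-f_n(v)\|\le L\|u-v\|$$

*for all $n$ and all $u,v$ in the unit ball of $M_n(X)$. Then there is a linear $T:X\to Y$ with $a\|u\|\le\|T_nu\|\le L\|u\|$ for all $n$ and all $u\in M_n(X)$.*

Our last theorem shows where rigidity stops.

**Theorem D.** *In each of the following cases there are separable operator spaces $X,Y$ with the stated properties such that $X$ does not almost completely linearly embed into $Y$.*

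1. *$X$ and $Y$ are isometric as complex Banach spaces, and one sequence of bijections $X\to Y$ is both an almost complete coarse equivalence and an almost complete uniform equivalence.*
2. *$X$ and $Y$ are both isometric to $\ell_2$ as complex Banach spaces, and their bounded subsets are almost completely coarsely equivalent.*

Each part strengthens [BO, Theorem 1.4]. Part (1) removes the restriction to bounded subsets. It shows that Theorem A fails for uniform equivalences and that Theorem B(3) needs a hypothesis on $Y$.

In part (2), Theorem B shows that $X$ does not even almost completely coarsely embed into $Y$. So the global and bounded-subset theories differ already on Hilbert space.

### Conventions

Subscripts on maps denote amplifications, and superscripts are indices. Put $\Delta_hf(x)=f(x+h)-f(x)$. We use the following standard facts [ER].

For $u\in M_k(X)$, a scalar matrix $A$ and $x\in X$,

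$$\max_{i,j}\|u_{ij}\|\le\|u\|\le k\max_{i,j}\|u_{ij}\|,\qquad \|A\otimes x\|=\|A\|\|x\|.\tag{3}$$

Estimates on differences at level $n$ pass to levels $k\le n$ by padding with zeros.

The cb-norm of a complex-linear map into $M_k$ is the norm of its $k$-th amplification (Smith's lemma). Also, for $u\in M_k(X)$, we have $\|u\|=\sup_v\|v_k(u)\|$, where $v$ ranges over the complex-linear complete contractions $X\to M_k$.

## 2. Increments are almost independent of the base point

Hadamard matrices were used in [BC1] to control midpoints. The key observation here is that they also compare increments at two arbitrarily distant points, with an error independent of the distance.

**Lemma 1.** *Let $n$ be a power of $2$, and let $f$ be a $Y$-valued map defined at the points $x,x+h,y,y+h$ of $X$. There are $u,v,u',v'\in M_n(X)$, with entries among these four points, such that $\|u-v\|=\|u'-v'\|=\sqrt n\|h\|$ and*

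$$n\|\Delta_hf(x)-\Delta_hf(y)\|\le\|f_n(u)-f_n(v)\|+\|f_n(u')-f_n(v')\|.$$

*Proof.* Let $A=[a_{ij}]$ be an $n\times n$ Hadamard matrix, so $a_{ij}=\pm1$ and $\|A\|=\sqrt n$. Set

$$(u_{ij},v_{ij})=\begin{cases}(x+h,\ x)&\text{if }a_{ij}=1,\\ (y,\ y+h)&\text{if }a_{ij}=-1.\end{cases}$$

Define $u',v'$ in the same way with $x$ and $y$ interchanged. Then $u-v=u'-v'=A\otimes h$.

Write $p=\Delta_hf(x)$ and $q=\Delta_hf(y)$. The matrix $f_n(u)-f_n(v)$ has entry $p$ where $a_{ij}=1$ and entry $-q$ elsewhere. The corresponding entries of $f_n(u')-f_n(v')$ are $q$ and $-p$. The difference of these two matrices has every entry equal to $p-q$, so its norm is $n\|p-q\|$. ∎

## 3. Lipschitz maps

**Proof of Theorem A.** Put $\varepsilon=2L/\sqrt n$. By Lemma 1,

$$\|\Delta_hf(x)-\Delta_hf(y)\|\le\varepsilon\|h\|\qquad(x,y,h\in X).\tag{4}$$

We average over a cube, as in Godefroy and Kalton [GK]. Choose a finite or infinite real-linearly independent sequence $(e_j)$ with dense real span $X_0$ and $\sum\|e_j\|<\infty$. Let $t_j$ be independent random variables with a common smooth density supported in $[0,1]$. Define

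$$g(x)=\mathbb E\, f\Big(x+\sum_jt_je_j\Big)\in Y.$$

This is the integral of a continuous function on a compact space. Averaging gives $\operatorname{Lip}(g_n)\le L$, and (4) gives

$$\|\Delta_hg(0)-\Delta_hf(x)\|\le\varepsilon\|h\|\qquad(x,h\in X).\tag{5}$$

On $\operatorname{span}_{\mathbb R}(e_1,\dots,e_m)$, the map $g$ is the convolution of a continuous function with a smooth compactly supported kernel. It is therefore $C^1$ there. Hence

$$Th=\lim_{N\to\infty}N\Delta_{h/N}g(0)$$

defines a linear map $X_0\to Y$ with $\|T_n\|\le L$. Extend it to $X$ by continuity.

Since $\Delta_hf(x)=\sum_{l=0}^{N-1}\Delta_{h/N}f(x+lh/N)$, inequality (5) yields

$$\|N\Delta_{h/N}g(0)-\Delta_hf(x)\|\le\varepsilon\|h\|.$$

Letting $N\to\infty$ and using the density of $X_0$ proves (2).

Now suppose $\operatorname{Dist}(f_n)\le D$. Rescale $f$ so that $f_n$ is noncontracting and $L\le D$. Then $k\varepsilon\le\delta<1$ and $k\le n$. By (2) and (3),

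$$\|T_ku-(f_k(u)-f_k(0))\|\le\delta\|u\|.$$

Thus $(1-\delta)\|u\|\le\|T_ku\|\le D\|u\|$.

If $f$ is onto, then $T\circ f^{-1}=\mathrm{id}_Y+(T-f)\circ f^{-1}$. The last term has Lipschitz constant at most $\varepsilon<1$. By the contraction principle $T\circ f^{-1}$ is onto, and so is $T$.

Finally, given an almost complete Lipschitz embedding or equivalence $(f^n)$ and a level $k$, apply this to $f^n$ with $n$ a sufficiently large power of $2$. ∎

**Proof of Theorem C.** Assume $f(0)=0$. Let $s=\|x\|+\|h\|\in(0,1]$, and choose a power $n$ of $2$ with $1/(2s)<n\le1/s$. For $y=0$, the matrices in Lemma 1 lie in the unit ball, by (3). Therefore

$$\|f(x+h)-f(x)-f(h)\|\le 2L\|h\|/\sqrt n\le3Ls^{3/2}.\tag{6}$$

We finish with the classical Hyers–Rassias iteration. For $z\in X$ and large $j$, inequality (6) gives

$$\|2^jf(2^{-j}z)-2^{j+1}f(2^{-j-1}z)\|\le3L\,2^{-j/2}\|z\|^{3/2}.$$

So $Tz=\lim_j2^jf(2^{-j}z)$ exists, and (6) shows that $T$ is additive. Applying the hypothesis to $2^{-j}u$ and $0$ gives $a\|u\|\le\|T_nu\|\le L\|u\|$. In particular $T$ is continuous, hence linear. ∎

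## 4. Coarse maps: proof of Theorem B

Assume $f^n(0)=0$. Fix $r>0$ with $\rho(r)>0$, and put

$$a=\rho(r)/r,\qquad b=\omega(r)/r,\qquad L=\omega(1),\qquad \varepsilon_n=2L/\sqrt n.$$

Throughout this section $n$ runs through the powers of $2$.

Subdividing segments shows that $\|f^n_n(u)-f^n_n(v)\|\le L(\|u-v\|+1)$. Lemma 1 then gives

$$\|\Delta_hf^n(x)-f^n(h)\|\le\varepsilon_n(\|h\|+1)\qquad(x,h\in X).$$

**Step 1: linear maps into the bidual.** We use the invariant mean method (see [BL, Chapter 7]). Let $\mathfrak m$ be a translation-invariant mean on the bounded functions on the abelian group $X$. Define $T^n:X\to Y^{**}$ by

$$(T^nh)(\psi)=\mathfrak m\big(x\mapsto\psi(\Delta_hf^n(x))\big)\qquad(\psi\in Y^*).$$

The identity $\Delta_{h+h'}f(x)=\Delta_hf(x+h')+\Delta_{h'}f(x)$ shows that $T^n$ is additive. It is bounded on the unit ball, hence linear. Moreover,

$$\|T^nh-f^n(h)\|\le\varepsilon_n(\|h\|+1).\tag{7}$$

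If $k\le n$ and $u\in M_k(X)$ has norm $r$, then $\|T^n_ku-f^n_k(u)\|\le k\varepsilon_n(r+1)$. So for each fixed $k$ and all large $n$,

$$\tfrac a2\|u\|\le\|T^n_ku\|\le2b\|u\|\qquad(u\in M_k(X)).\tag{8}$$

This proves the first assertion of B(1).

Applying (7) to $tx$, dividing by $t$ and letting $t\to\infty$ gives

$$\operatorname{dist}(T^nx,Y)\le\varepsilon_n\|x\|.\tag{9}$$

If $(f^n)$ is an equivalence, then for large $n$ we also have

$$\operatorname{dist}(y,T^nX)\le(4\varepsilon_n/a)\|y\|\qquad(y\in Y).\tag{10}$$

Indeed, fix $n$ with $\varepsilon_n\le a/4$ such that (8) holds for $k=1$. Choose $x_t$ with $\|f^n(x_t)-ty\|=O(1)$ as $t\to\infty$. By (7),

$$\|T^nx_t-ty\|\le\varepsilon_n\|x_t\|+O(1).$$

By (8), it follows that $\frac a4\|x_t\|\le t\|y\|+O(1)$. Substituting this bound and dividing by $t$ proves (10).

**Step 2: returning to $Y$.** Suppose there are linear maps $S^n:X\to Y$ with

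$$\|S^n-T^n\|\to0.\tag{11}$$

By (3) and (8), for each fixed $k$ and large $n$ we have $\frac a4\|u\|\le\|S^n_ku\|\le3b\|u\|$. So $X$ almost completely linearly embeds into $Y$.

For an equivalence, (8), (10) and (11) give

$$\sup_{y\in B_Y}\operatorname{dist}(y,S^nX)\to0.$$

For large $n$ the range of $S^n$ is closed, so $S^n$ is onto by Riesz's lemma.

If $P:Y^{**}\to Y$ is a bounded projection, take $S^n=PT^n$. By (9), $\|S^n-T^n\|\le(1+\|P\|)\varepsilon_n$. This proves B(1) and the complemented case of B(3).

**Step 3: the duals.** Let $(f^n)$ be an equivalence. Fix $k$, take $n$ large and write $T=T^n$. Define the linear map $R:Y^*\to X^*$ by

$$(R\psi)(x)=\operatorname{Re}\,(Tx)(\psi)-i\operatorname{Re}\,(T(ix))(\psi).$$

Let $\langle\!\langle v,\psi\rangle\!\rangle$ denote the scalar matrix of all pairings between entries of $v$ and entries of $\psi$. By Smith's lemma, for $\psi\in M_k(Y^*)$,

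$$\|\psi\|=\sup\{\|\langle\!\langle v,\psi\rangle\!\rangle\|:v\in B_{M_k(Y)}\},$$

and the same formula holds for $X^*$. Taking entrywise real parts is contractive on scalar matrices. Hence $\|R_k\|\le2\|T_k\|\le4b$.

For the lower bound, let $v\in B_{M_k(Y)}$. By (10) and (3) there is $u\in M_k(X)$ with $\|T_ku-v\|\le1/4$. By (8), $\|u\|\le3/a$. Since $\operatorname{Re}\langle\!\langle T_ku,\psi\rangle\!\rangle=\operatorname{Re}\langle\!\langle u,R_k\psi\rangle\!\rangle$, we obtain

$$\|\operatorname{Re}\langle\!\langle v,\psi\rangle\!\rangle\|\le\tfrac3a\|R_k\psi\|+\tfrac14\|\psi\|.$$

Apply this to $v$ and $iv$, add, and take the supremum over $v$. The result is $\|R_k\psi\|\ge\frac a{12}\|\psi\|$.

It remains to show that $R$ is onto. Let $\chi\in B_{X^*}$. By Hahn–Banach there is a real functional $\Lambda$ on $Y^{**}$ with $\Lambda T=\operatorname{Re}\chi$ and $\|\Lambda\|\le2/a$. Choose $\psi\in Y^*$ with $\operatorname{Re}\psi=\Lambda|_Y$.

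The functional $z\mapsto\Lambda(z)-\operatorname{Re}z(\psi)$ vanishes on $Y$ and has norm at most $4/a$. Hence (9) gives $\|\chi-R\psi\|\le4\varepsilon_n/a$. Since $R$ has closed range, it is onto for large $n$. This proves B(2).

**Step 4: $Y=c_0$ or $K(\ell_2)$.** Here $Y$ is an $M$-ideal in $Y^{**}$, and $Y^*$ is separable with the bounded approximation property. By Step 3, $X^*$ is isomorphic to $Y^*$ as a real Banach space. So the real Banach space $X$ is separable and has the $\lambda$-bounded approximation property for some $\lambda$.

We apply the Ando–Choi–Effros theorem [HWW, Theorem II.2.1]. It states that if $X$ has these two properties and $J$ is an $M$-ideal in $Z$, then every operator $U:X\to Z/J$ has a lifting to $Z$ of norm at most $\lambda\|U\|$.

By (9), the composition of $T^n$ with the quotient map onto $Y^{**}/Y$ has norm at most $\varepsilon_n$. It therefore has a lifting $V^n$ with $\|V^n\|\le\lambda\varepsilon_n$. The maps $S^n=T^n-V^n$ take values in $Y$ and satisfy (11). Step 2 completes the proof. ∎

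## 5. An obstruction to linear embeddings

Let $H=\ell_2$, and let $\mathsf C$ and $\mathsf R$ be $H$ with its column and row structures. We use three standard facts.

- In any operator space, a row or column with entries $x_i$ has norm at most $(\sum\|x_i\|^2)^{1/2}$.
- Equality holds for columns over $\mathsf C$ and for rows over $\mathsf R$.
- A row of orthonormal vectors in $\mathsf C$ has norm $1$.

Call $V$ an *$M_m$-space* if it embeds complex-linearly and completely isometrically into an $\ell_\infty$-sum of copies of $M_m$. Every space $\operatorname{MIN}(E)$ is an $M_1$-space.

**Lemma 2.** *Let $T=(T^j):\mathsf C\to(\bigoplus_jV_j)_{c_0}$ be linear, with $\|u\|\le\|T_nu\|\le D\|u\|$ on $M_n(\mathsf C)$. Then some index $j$ has both of the following properties.*

*(i) $V_j$ is not an $M_m$-space for any $m\le\sqrt n/(2D)$.*

*(ii) There is an infinite orthonormal sequence $(e_l)$ with $\|T^je_l\|>1/2$ for all $l$.*

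*Proof.* Let $J$ be the set of indices for which (ii) fails. For $j\in J$, a maximal orthonormal system of vectors $e$ with $\|T^je\|>1/2$ is finite. On its orthogonal complement $H_j$, the map $T^j$ has norm at most $1/2$.

We claim that every closed finite-codimensional complex subspace $G\subset H$ contains a unit vector $\xi$ with $\|T^j\xi\|\le3/4$ for all $j\in J$.

Fix $N$ with $(D+1)/\sqrt N\le1/4$. Inductively choose orthonormal $x_1,\dots,x_N\in G$ and finite sets $\emptyset=J_0\subset J_1\subset\dots\subset J_N\subset J$ such that

$$x_l\in H_j\quad(j\in J_{l-1}),\qquad\|T^jx_l\|\le1/N\quad(j\in J\setminus J_l).$$

Given $j\in J$, let $p$ be the first index with $j\in J_p$, or $p=N+1$ if there is none. We estimate $\|T^j\sum_lx_l\|$ in three parts. The terms with $l<p$ contribute at most $1$. The term $l=p$, if present, contributes at most $D$. The sum of the terms with $l>p$ lies in $H_j$ and contributes at most $\sqrt N/2$. So $\xi=N^{-1/2}\sum x_l$ proves the claim.

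Choose orthonormal $\xi_1,\dots,\xi_n$ as in the claim, and let $u$ be the column they form. Then $\|u\|=\sqrt n$, while $\|T^j_nu\|\le\frac34\sqrt n$ for $j\in J$.

For a real-linear $\ell:H\to\mathbb C$, Bessel's inequality gives $\sum_i|\ell(\xi_i)|^2\le2\|\ell\|^2$. If $V_j$ is an $M_m$-space, bounding operator norms by Hilbert–Schmidt norms therefore gives $\|T^j_nu\|\le\sqrt2\,mD$. For $m\le\sqrt n/(2D)$ this is less than $\frac34\sqrt n$.

If every index failed (i) or (ii), we would get $\|T_nu\|\le\frac34\|u\|$, a contradiction. ∎

## 6. A global equivalence: proof of Theorem D(1)

Let $\theta(t)=\max(t,\sqrt t)$. Let $F$ be the real Lipschitz-free space over $H$ with the metric $\theta(\|x-y\|)$ and base point $0$. It is separable. It comes with a map $\sigma:H\to F$ and a linear contraction $\beta:F\to H$ such that

$$\|\sigma(x)-\sigma(y)\|=\theta(\|x-y\|),\qquad\beta\sigma=\mathrm{id}_H.$$

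The function $\theta$ is a gauge with $\theta(t)/t\to\infty$ as $t\to0$. By Kalton's theorem [K2, Theorem 4.6], the free space of any metric modified by such a gauge has the Schur property. Thus weakly null sequences in $F$ are norm null.

Let $W$ be a complexification of $F$ whose norm extends that of $F$. It is again a separable Schur space. Let $Q:W\to H$ be the complex-linear extension of $\beta$, and put $K=\ker Q$.

We renorm as in [K3, B]. Let $W_m$ be $W$ with the operator space structure induced by

$$w\mapsto(m^{-2}w,\ Qw)\in\operatorname{MIN}(W)\oplus_\infty\mathsf C.$$

Put $E=\operatorname{MIN}(K)\oplus_\infty\mathsf C$, and define

$$\Psi^m:E\to W_m,\qquad\Psi^m(z,x)=m^2z+\sigma(x).$$

This is a bijection because $Q\sigma=\mathrm{id}_H$. Viewed inside $\operatorname{MIN}(W)\oplus_\infty\mathsf C$, it is the map $(z,x)\mapsto(z+m^{-2}\sigma(x),\,x)$.

For $u,v\in M_m(E)$, put $t=\|u-v\|$ and $t'=\|\Psi^m_m(u)-\Psi^m_m(v)\|$. The two differences have the same $\mathsf C$-component, and its norm is at most $\min(t,t')$. By (3),

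$$|t-t'|\le\tfrac1m\,\theta(\min(t,t')).\tag{12}$$

Let $Y$ be the $c_0$-sum of countably infinitely many copies of each of the spaces

$$\operatorname{MIN}(K),\quad \operatorname{MIN}(H),\quad W_1,\quad W_2,\ \dots$$

Let $X=E\oplus_\infty Y$. Relabelling coordinates shows that $X$ and $Y$ are isometric as complex Banach spaces. It also shows that $W_m\oplus_\infty Y$ is completely isometric to $Y$.

Let $f^m:X\to Y$ be $\Psi^m\oplus\mathrm{id}_Y$ followed by this complete isometry. These bijections still satisfy (12). In particular $t'\le2\theta(t)$ and $t\le2\theta(t')$. So they form an almost complete coarse and uniform equivalence.

Finally, $X$ contains $\mathsf C$. Suppose a linear map $\mathsf C\to Y$ has distortion $D$ at level $n$, with $n\ge4D^2$. In Lemma 2, the minimal summands fail (i). The summands $W_m$ fail (ii), by the Schur property. This is a contradiction.

Hence every linear embedding $T:X\to Y$ has $\operatorname{Dist}(T_n)>\sqrt n/2$. ∎

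## 7. A Hilbertian example: proof of Theorem D(2)

### An almost unitary map

For $\varepsilon\in\mathbb R$, define $\varphi_\varepsilon:H\to H$ coordinatewise by

$$\varphi_\varepsilon(x)_p=x_p\big(|x_p|/\|x\|\big)^{i\varepsilon},$$

with zero coordinates left at zero. This is an exponentiated form of the Kalton–Peck map [KP]. Related spiral maps were used in [M, K1] to construct almost isometries far from linear maps.

The map $\varphi_\varepsilon$ is a homogeneous, norm-preserving bijection with inverse $\varphi_{-\varepsilon}$. It is the composition of the coordinatewise map $z\mapsto z|z|^{i\varepsilon}$ with $x\mapsto x\|x\|^{-i\varepsilon}$. Both are $(1+|\varepsilon|)$-Lipschitz, so $\operatorname{Lip}(\varphi_\varepsilon)\le4$ when $|\varepsilon|\le1$.

We also have

$$|\langle\varphi_\varepsilon x,\varphi_\varepsilon z\rangle-\langle x,z\rangle|\le|\varepsilon|\,\|x\|\|z\|.\tag{13}$$

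Indeed, for unit vectors the left side is at most $|\varepsilon|\sum_p|x_p||z_p|\,\big|\log|x_p/z_p|\big|$. Now use $st|\log(s/t)|\le|s^2-t^2|/2$ for $s,t>0$.

### The building blocks

On $\mathcal H=H\oplus_2H$, let $P^\pm(x,y)=(x\pm y)/\sqrt2$. In this section, $E$ denotes $\mathcal H$ with the structure induced by

$$w\mapsto(w,P^+w,P^-w)\in\operatorname{MIN}(\mathcal H)\oplus_\infty\mathsf C\oplus_\infty\mathsf R.$$

It is isometric to $\mathcal H$, and its subspace $\ker P^-$ is completely isometric to $\mathsf C$.

Fix $m\ge1$. Choose an integer $N=N(m)$ so large that

$$\varepsilon:=\frac{2\pi}{\log N}\le\frac1{8m^4}.$$

Put $\Phi(x,y)=(\varphi_\varepsilon x,y)$. This is a norm-preserving bijection of $\mathcal H$ which also satisfies (13).

We transport the structure of $E$ along $\Phi$. Every complex-linear complete contraction $v:E\to M_m$ has the form $v(w)=[\langle w,z_{pq}\rangle]$ with $\|z_{pq}\|\le1$. Define the complex-linear map $\tilde v(w)=[\langle w,\Phi z_{pq}\rangle]$. By (13) and (3),

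$$\|\tilde v(\Phi w)-v(w)\|\le m\varepsilon\|w\|.\tag{14}$$

In particular $\|\tilde v\|\le1+m\varepsilon$. Let $E_m$ be $\mathcal H$ with the matrix norms

$$\|u\|_{M_k(E_m)}=\max\Big\{\|u\|_{M_k(\operatorname{MIN}(\mathcal H))},\ \frac{\tau(u)}{1+m\varepsilon}\Big\},\qquad \tau(u)=\sup_v\|\tilde v_k(u)\|.$$

Then $E_m$ is an $M_m$-space isometric to $\mathcal H$.

Since $\Phi$ maps the unit ball onto itself, every contractive complex-linear functional, placed in a corner of $M_m$, is one of the maps $\tilde v$. Hence

$$\frac{\tau(u)}{1+m\varepsilon}\le\|u\|_{M_k(E_m)}\le\tau(u).$$

Let $u,u'\in M_m(E)$ and $s=\|u\|+\|u'\|$. By (14) and (3), the number $\tau(\Phi_mu-\Phi_mu')$ differs by at most $m^2\varepsilon s$ from $\sup_v\|v_m(u-u')\|=\|u-u'\|$. Therefore

$$\Big|\,\|\Phi_mu-\Phi_mu'\|_{M_m(E_m)}-\|u-u'\|_{M_m(E)}\Big|\le2m^2\varepsilon s\le\frac{s}{4m^2}.\tag{15}$$

### The spaces and the equivalence

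Let $(V_j)$ be a countable family of operator spaces, each isometric to $\ell_2$. Give their Hilbert sum $\mathcal K$ the structure induced by

$$x\mapsto(x,(x_j)_j)\in\operatorname{MIN}(\mathcal K)\oplus_\infty\Big(\bigoplus_jV_j\Big)_{c_0}.\tag{16}$$

The resulting space is isometric to $\ell_2$. A sum of this kind appears in the proof of [BO, Theorem 1.9].

Let $Y$ be this sum for a family consisting of infinitely many copies of each $E_m$. Let $X$ be the sum for the same family with one copy of $E$ added.

Define a bijection $f^m:X\to Y$ as follows. Apply the map $\Phi$ belonging to $m$ to the $E$-coordinate, regard the result as lying in a new copy of $E_m$, and relabel the copies of $E_m$.

The map $f^m$ preserves norms and satisfies (13). The minimal matrix norm of $u$ is $\sup_{\|z\|\le1}\|[\langle u_{ij},z\rangle]\|$. So for $u,u'\in M_m(X)$, the minimal norms of $u-u'$ and $f^m_m(u)-f^m_m(u')$ differ by at most $m\varepsilon(\|u\|+\|u'\|)$. Together with (15), this gives

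$$\Big|\,\|f^m_m(u)-f^m_m(u')\|-\|u-u'\|\,\Big|\le\frac{\|u\|+\|u'\|}{4m^2}.$$

Taking $u'=0$ gives $\|u\|\le2\|f^m_m(u)\|$. Thus both $f^m_m$ and its inverse change distances by at most $1/m$ on the ball of radius $m$. The bounded subsets of $X$ and $Y$ are therefore almost completely coarsely equivalent.

### There is no almost complete linear embedding

Since $X$ contains $\mathsf C$, it suffices to prove the following. If $T:\mathsf C\to Y$ is linear and $\|u\|\le\|T_nu\|\le D\|u\|$ on $M_n(\mathsf C)$, then

$$D\ge n^{1/6}/6.\tag{17}$$

We may assume $n\ge4D^2$, as otherwise (17) is immediate. Apply Lemma 2 using the embedding (16). The minimal summand fails (i). We therefore obtain a coordinate map $S=(A,B):\mathsf C\to E_m$ and an orthonormal sequence $(e_l)$ such that

$$m>\frac{\sqrt n}{2D},\qquad\|S_n\|\le D,\qquad\|Se_l\|>\tfrac12.$$

Let $N,\varepsilon,\Phi$ be those belonging to this $m$. Put $\psi=\varphi_{-\varepsilon}$ and

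$$d(\xi)=\|\psi(A\xi)-B\xi\|=\sqrt2\,\|P^-\Phi^{-1}(S\xi)\|.$$

**Claim.** *The span of every tail of $(e_l)$ contains a unit vector $\xi$ with $d(\xi)\ge1/3$.*

Pass to a subsequence along which $\|Ae_l\|$ converges, say to $\alpha$. Fix $\eta\in(0,1/2)$. The sequence $(Se_l)$ is weakly null. So we can choose distinct members $x_1,\dots,x_N$ of the given tail, pairwise disjoint finite sets $I_1,\dots,I_N$, and vectors $a_l,b_l\in H$ supported on $I_l$, such that

$$\|a_l\|=\alpha,\qquad\|Sx_l-(a_l,b_l)\|<\eta.$$

Put

$$x_0=N^{-1/2}\sum_{l=1}^Nx_l,\qquad a_0=N^{-1/2}\sum_{l=1}^Na_l,\qquad b_0=N^{-1/2}\sum_{l=1}^Nb_l.$$

Then $\|a_0\|=\alpha$. Since the supports are disjoint and $N^{i\varepsilon/2}=-1$,

$$\psi(a_0)=-N^{-1/2}\sum_{l=1}^N\psi(a_l).$$

The parallelogram law now gives

$$\|\psi(a_0)-b_0\|^2+\frac1N\sum_{l=1}^N\|\psi(a_l)-b_l\|^2=\frac2N\sum_{l=1}^N\big(\|a_l\|^2+\|b_l\|^2\big)\ge2\big(\tfrac12-\eta\big)^2.$$

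Hence $\|\psi(a_l)-b_l\|\ge\frac12-\eta$ for some $l\in\{0,\dots,N\}$. For this $l$ we have $\|Sx_l-(a_l,b_l)\|\le\sqrt N\eta$. As $\psi$ is $4$-Lipschitz,

$$d(x_l)\ge\tfrac12-\eta-5\sqrt N\eta.$$

Taking $\eta$ small proves the claim.

Let $k=\min(m,n)$. By the claim there are orthonormal $\xi_1,\dots,\xi_k$ with $d(\xi_i)\ge1/3$. The row $u=(\xi_1,\dots,\xi_k)$ has norm $1$ over $\mathsf C$, so $\|S_ku\|\le D$.

By (15) with $u'=0$, the row $(\Phi^{-1}(S\xi_i))_i$ has norm at most $2D$ over $E$. Its image under $P^-$ is a row over $\mathsf R$ of norm

$$\Big(\tfrac12\sum_{i=1}^kd(\xi_i)^2\Big)^{1/2}\ge\sqrt{k/18}.$$

Thus $\sqrt n/(2D)\le k\le72D^2$. This gives $D^3\ge\sqrt n/144$, which implies (17). ∎
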